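# Sharp Rates for Learning Reserve Prices from Censored Bids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller chooses the reserve of a second-price auction from $N$ records that hide all values below a past reserve. Under a monotone hazard rate, Marla, Xu and Zhou showed that a plug-in rule comes within $O(N^{-2/5})$ of the population minimax regret $\Delta$ when the observed density is twice differentiable. They matched this rate near one instance. We improve their guarantee and determine where it is tight.

For the same smoothness and criterion, we prove the excess bound $O(\sqrt\Delta\,N^{-2/5}+N^{-4/5})$. For every smoothness $\beta>0$, the nonidentifiable regime splits in two. The minimax rate is $N^{-1/2}$ on an explicit region, and $N^{-\beta/(2\beta+1)}$ on every ball not contained in that region. We compute the leading constant of the high-probability rate, exactly in the limit of high confidence and to within 3% at confidence 95% when $\beta=2$.

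Expected regret under the true distribution converges faster. With two derivatives, one rule achieves $\Delta+O(N^{-2/3})$ uniformly over all regimes. This rate is optimal, and we find its exact local constant on a region where randomizing the reserve is provably useless.

## 1 Introduction

A reserve price turns away low bidders, and with them the evidence needed to judge a lower reserve. A seller who learns from past auctions therefore bears two costs. The first comes from values that were never recorded, and it persists however long the history is. The second comes from having only finitely many records. This paper measures the second cost.

### 1.1 The cost of finite data

Marla, Xu and Zhou [1] study this problem under a monotone hazard rate (MHR). They show that the minimax reserve $r^\dagger$ and its regret $\Delta$ depend only on a *boundary pair*: the cumulative hazard $A$ and the hazard $h$ at the lowest past reserve. Their learning theorem [1, Theorem 5.5] bounds the excess regret of a plug-in rule by $O(N^{-2/5})$, the error of estimating $h$ from a twice differentiable density. Their lower bound [1, Proposition 5.6] holds near a single pair, which is not located explicitly.

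An error in $h$ need not become a revenue loss of the same order. The reserve may not depend on $h$, revenue may be nearly flat, and errors of opposite signs may cancel on average. We therefore ask:

> *At each boundary pair, and for each degree of smoothness, how much revenue must a seller lose because the history is finite?*

### 1.2 Main results

**Minimax pricing.** The worst losses from posting too high and too low each solve a one-dimensional problem with a unique maximizer (Theorem 3.1). Hence $r^\dagger$ has a locally Lipschitz gradient. It ignores $h$ on an explicit *slack set*, and its derivative in $h$ is nonzero on a dense subset of the complement (Theorem 3.2).

**Uniform guarantees.** We bound regret by the bias and mean squared error of an arbitrary estimator of the boundary pair (Theorem 4.1). These bounds require no smoothness and hold across both zero-regret frontiers. They yield rates for every modulus of continuity of the hazard (Corollary 4.2).

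**Local rates and constants.** We find the minimax rate on every ball in the nonidentifiable regime, and bound the high-probability constant from both sides at every pair (Theorem 4.3 and Corollary 4.4). For regret under the true distribution, the rate is $N^{-\beta/(\beta+1)}$ rather than $N^{-\beta/(2\beta+1)}$. Theorem 4.5 gives its exact constant at a class of pairs that we call ordered.

The table compares the results for two derivatives.

| Excess over $\Delta$ | In [1] | Here |
|---|---|---|
| Expected worst-case regret, in the range of [1, Theorem 5.5] | $N^{-2/5}$ | $\sqrt\Delta\,N^{-2/5}+N^{-4/5}$ |
| The same, on the slack set | $N^{-2/5}$ | $N^{-1/2}$, optimal |
| The same, lower bound $N^{-2/5}$ | near one pair | on every ball not inside the slack set |
| Local worst-case regret at confidence $1-\delta$ | $\sqrt{\log(1/\delta)}\,N^{-2/5}$ | $(\log(1/\delta)/N)^{2/5}$, sharp constant as $\delta\to0$ |
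| Expected actual regret | $N^{-2/5}$ | $N^{-2/3}$ in all regimes, optimal |

### 1.3 Related work

We take from [1] the model, the equalizer characterization of $r^\dagger$, the chord comparison, the projection step and the regime test. That paper builds on the minimax approach to censored data in [2, 3]. Worst cases with two hazard levels also occur in posted pricing [4].

With uncensored MHR values, the $N^{-2/3}$ rate of empirical revenue maximization is due to Huang, Mansour and Roughgarden [5]. Jin et al. [6] removed a logarithmic factor. Lemma B.1 adapts this known result to the observed tail.

Our constants use the duality between hardest pairs and linear estimators of Donoho [7], and its bias–variance form due to Low [8]. Gao [9] solves the relevant extremal problem for two derivatives. The hazard estimator is that of Ramlau-Hansen [10], and minimax quantiles are studied in [11]. Local adjustments to plug-in decisions under partial identification appear in [12, 13]. Our contribution is the analysis of the auction objective that makes these tools applicable, and the resulting rates.

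### 1.4 Organization and notation

Section 2 states the model, Section 3 treats the population problem, and Section 4 treats learning. Proofs are in the appendices. Subscripts on $L,U,\Lambda,\Gamma$ denote partial derivatives, $|\cdot|$ is the Euclidean norm, and $\bar\Phi$ is the standard normal upper tail.

## 2 Model and Objective

### 2.1 Auction model and censored bid data

There are $n\ge2$ bidders with independent values from an MHR distribution $G$. Thus $H_G=-\log(1-G)$ is convex, and its right derivative $h_G$ is the hazard. We rescale values so that the lowest past reserve is $1$. Each of $N$ independent records reveals a value $v_i$ if $v_i\ge1$, and a no-bid otherwise.

The boundary pair is $\theta=(A,h)=(H_G(1),h_G(1))$, with $0<A\le h<\infty$. Put $d=h-A$. A *completion* is an MHR distribution $F$ that equals $G$ on $[1,\infty)$. Its *body* is its cumulative hazard $H$ on $[0,1]$, a convex nondecreasing curve from $(0,0)$ to $(1,A)$ with slope at most $h$. Hence
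$$hx-d\le H(x)\le xH'(x)\le hx\qquad(0\le x\le 1).\tag{2.1}$$

Let $w(z)=n(1-e^{-z})^{n-1}e^{-z}\le1$ for $z\ge0$, and $w(z)=0$ for $z<0$. Expected revenue at reserve $x$ satisfies, almost everywhere,
$$R_F'(x)=w(H(x))\,(1-xH'(x))\tag{2.2}$$
[1, Lemma A.9]. Revenue is therefore unimodal. When $h\ge1$, the reserve $s_F=\sup\{x\le1:xH'(x)\le1\}$ is optimal, and
$$s_F\in[1/h,u],\qquad u=(1+k)/h,\qquad k=\min\{d,h-1\}.$$

### 2.2 Minimax regret

Write $\ell_F(r)=\max R_F-R_F(r)$, $W_G=\sup_F\ell_F$ and $\Delta=\min W_G$. For $r\le1$, let $L(r)$ and $U(r)$ be the largest revenue gains, over all completions, from moving $r$ to a point of $[0,r]$ and of $[r,1]$, respectively. We use three facts from [1].

- **(F1)** [Theorem 3.6] $\Delta>0$ exactly on $\mathcal D=\{0<A<h,\ h>1\}$, the nonidentifiable regime.
- **(F2)** [Section 4] On $\mathcal D$, the function $W_G=\max\{L,U\}$ on $[0,1]$ depends only on $\theta$. The loss $L$ is nondecreasing and $U$ is nonincreasing. They cross at a unique minimizer $r^\dagger(\theta)\in(1/h,u)$.
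- **(F3)** [Equation (4.1), Lemmas A.17 and B.6] For $r<s\le1$,
$$R_F(s)-R_F(r)=s(1-F(s)^n)-r(1-F(r)^n)-\int_r^s\psi(F(x))\,dx,$$
where $\psi(q)=1-nq^{n-1}+(n-1)q^n$ is decreasing. This difference is $3$-Lipschitz in the sup norm of $H$. If $h\ge1$, then $W_G\le1$ on $[0,1]$.

### 2.3 Learning criteria and smoothness

A rule $\hat r$ may be randomized. Its *excess worst-case regret* $W_G(\hat r)-\Delta$ is the criterion of [1]. Its *excess actual regret* $\ell_G(\hat r)-\Delta$ evaluates it under the distribution that generated the data.

For $\beta>0$ and $j=\lceil\beta\rceil-1$, let
$$[f]_\beta=\sup_{x\ne y}\frac{|f^{(j)}(x)-f^{(j)}(y)|}{|x-y|^{\beta-j}},\qquad \gamma=\frac{\beta}{2\beta+1}.$$
Fix $M>1$ and $B,\bar\tau>0$. The class $\mathcal G_\beta$ contains the MHR distributions with $A>0$ that satisfy $1/M\le h_G\le M$ and $[h_G]_\beta\le B$ on $[1,1+\bar\tau]$. The body need not be smooth.

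The uniform classes of [1, Theorem 5.5] lie in $\mathcal G_2$ for suitable constants. Indeed, on a short window the conditional survival function exceeds $1/2$, so their bounds on the density and its second derivative pass to the hazard.

## 3 Minimax Reserve under MHR

### 3.1 One-parameter worst cases

Put $\kappa(z)=(1-z)w(z)$ and $a_s=h-d/s$, and define
$$\Lambda(b,r)=\int_0^r(bx-1)_+\,w(A-b(1-x))\,dx,\qquad \Gamma(s,r)=\int_r^s\kappa(a_sx)\,dx.$$
The first is the loss from posting too high under the body $(A-b(1-x))_+$. The second is the gain of $s$ over $r$ under the body $\max\{0,a_sx,hx-d\}$.

**Theorem 3.1 (One-parameter reduction).** *For $\theta\in\mathcal D$ and $1/h<r<u$,*
$$L(r)=\max_{A\le b\le h}\Lambda(b,r),\qquad U(r)=\max_{r\le s\le u}\Gamma(s,r).$$
*Each maximizer is unique when the maximum is positive. The map $r^\dagger$ is differentiable on $\mathcal D$, with a locally Lipschitz gradient.*

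Let $b^*,s^*$ be the maximizers at $r^\dagger$, and let $\ell_+,\ell_-$ be the regret functions of the two corresponding bodies. Set
$$c_+=\ell_+'(r^\dagger)>0,\quad c_-=-\ell_-'(r^\dagger)>0,\quad p=\frac{c_-}{c_++c_-},\quad \bar c=pc_+=(1-p)c_-.$$

### 3.2 Dependence on the boundary hazard

The hazard $h$ enters only as a cap on the body's slope. Define the *slack set*, on which the cap affects neither worst case:
$$\mathcal S=\{\theta\in\mathcal D:\ s^*=1,\ \Lambda_b(h,r^\dagger)\le0\}.$$
It is closed in $\mathcal D$.

**Theorem 3.2 (Sensitivity of the minimax reserve).** *On $\mathcal D$,*
$$\partial_hr^\dagger=\frac{s^*(1-s^*)\,\kappa(hs^*-d)/d-\Lambda_b(h,r^\dagger)_+}{c_++c_-}.\tag{3.1}$$

1. *On $\mathcal S$, $\partial_hr^\dagger=0$ and $\partial_Ar^\dagger<0$.*
2. *For every $n$, the set $\mathcal S$ contains $\{0<A\le1/3,\ h\ge A+3\}$.*
3. *On a dense open subset of $\mathcal D\setminus\mathcal S$, $\partial_hr^\dagger\ne0$.*

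### 3.3 Randomization and stability

Call $\theta\in\mathcal D$ *ordered* if $b^*=h$ or $s^*=1$. This includes the slack set, all pairs with $A\le1/3$, and all bounded pairs close enough to a zero-regret frontier (Lemma A.1).

**Proposition 3.3 (Randomized reserves).** *If $\theta$ is ordered, then $\Psi=p\ell_++(1-p)\ell_-$ has the unique minimizer $r^\dagger$, with $\Psi(r^\dagger)=\Delta$ and $\Psi''(r^\dagger)>0$. Hence every random reserve has expected regret at least $\Delta$ under some completion.*

Extend $r^\dagger$ to $\mathcal P=\{0\le A\le h,\ h\ge1\}$ by $1/h$ where $k=0$ and by $1$ where $A=0$. As in [1], the *plug-in map* $\rho:\mathbb R^2\to[0,1]$ is $r^\dagger$ composed with Euclidean projection onto $\mathcal P$. The next lemma shows that regret responds almost linearly to estimation error, with a slope that vanishes with $\Delta$.

**Lemma 3.4 (Second-order stability).** *Let $0<A\le h$ and $1\le h\le M$. There is $C=C(n,M)$ such that each completion $F$ has a vector $v_F$ with $|v_F|\le C\sqrt\Delta$ and*
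$$\ell_F(\rho(\theta'))\le\Delta+v_F\cdot(\theta'-\theta)+C|\theta'-\theta|^2\qquad\text{for all }\theta'\in\mathbb R^2.$$

## 4 Learning from Censored Bids

### 4.1 Regret of the plug-in rule

Let $Y(x)=\#\{i:v_i\ge x\}$ for $x\ge1$. The *tail rule* maximizes $xY(x)$ over $[1,M]$. Given an estimate $\hat\theta=(\hat A,\hat h)$, the *selector* posts the tail rule's reserve if $\hat h\le1$, and $\rho(\hat\theta)$ otherwise.

**Theorem 4.1 (Uniform regret bounds).** *Let $G$ be MHR with $A>0$ and $1/M\le h\le M$. For any estimator $\hat\theta$, put $\mathsf b=|\mathbb E\hat\theta-\theta|$ and $\mathsf s^2=\mathbb E|\hat\theta-\theta|^2$. With $C=C(n,M)$, the selector satisfies*
$$\mathbb E\,W_G(\hat r)\le\Delta+C\big(\sqrt\Delta\,\mathsf s+\mathsf s^2+N^{-2/3}\big),$$
$$\sup_F\mathbb E\,\ell_F(\hat r)\le\Delta+C\big(\sqrt\Delta\,\mathsf b+\mathsf s^2+N^{-2/3}\big).$$
*If $h\ge1$, the plug-in $\rho(\hat\theta)$ satisfies both bounds without the term $N^{-2/3}$.*

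For a kernel $K$ and a bandwidth $\tau$, we use
$$\hat A=\log\frac{N+1}{Y(1)+1},\qquad \hat h=\sum_{i:v_i\ge1}\frac{K((v_i-1)/\tau)}{\tau\,Y(v_i)}.\tag{4.1}$$

**Corollary 4.2 (Rates).** *With the kernel of Lemma B.2, the first two statements hold uniformly on $\mathcal G_\beta$.*

1. *For $\tau=N^{-1/(2\beta+1)}$, the selector's expected excess worst-case regret is $O(\sqrt\Delta\,N^{-\gamma}+N^{-2\gamma}+N^{-2/3})$.*
2. *For $\tau=N^{-1/(\beta+1)}$, its expected excess actual regret is at most $O(N^{-\beta/(\beta+1)}+N^{-2/3})$.*
3. *Assume no smoothness, and take $K=\mathbf 1_{[0,1]}$, $\tau\to0$ and $N\tau\to\infty$. For every $G$ as in Theorem 4.1, $\mathsf s=O(h_G(1+\tau)-h+(N\tau)^{-1/2})$, so the excess vanishes. If $\theta$ is interior to $\mathcal S$ and $\tau\ge N^{-1/2}$, the expected excess worst-case regret is $O(N^{-1/2})$.*

*When $h\ge1$, the plug-in satisfies these bounds without the additive $N^{-2/3}$.*

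Actual regret favors a narrower window because the sampling noise averages out and costs only its variance.

### 4.2 The rate at each boundary pair

Fix $\theta_0=(A,h)\in\mathcal D$ with $h<M$, and evaluate all constants at $\theta_0$. Define
$$J_\beta=\inf\Big\{\int_0^\infty f^2:\ f(0)=1,\ [f]_\beta\le1,\ f\text{ has compact support}\Big\},\qquad \mathcal I=\frac{J_\beta}{he^AB_*^{1/\beta}},$$
where $B_*=B$ for $\beta\le1$ and $B_*=2B$ for $\beta>1$. For $\beta\le1$, the minimizer is $(1-x^\beta)_+$ and $J_\beta=2\beta^2/((\beta+1)(2\beta+1))$. Gao [9] gives $J_2\approx0.2667$.

Let $\mathcal G_\beta(\varepsilon)$ be the members of $\mathcal G_\beta$ with $|\theta-\theta_0|\le\varepsilon$. Let $Q_N(\delta)$ be the infimum of the levels $x$ for which some rule has $\mathbb P_G(W_G(\hat r)-\Delta>x)\le\delta$ throughout this class. Rules may be tuned to $\theta_0$. We write $\underline\lim$ and $\overline\lim$ for the lower and upper limits as $N\to\infty$, followed by $\varepsilon\downarrow0$.

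For $0<\delta<1/2$, define $z_\delta<\bar z_\delta<z_{\delta/2}$ by
$$\bar\Phi(z_\delta)=\delta,\qquad \bar\Phi(\bar z_\delta)+\bar\Phi((1+1/\beta)\bar z_\delta)=\delta.$$

**Theorem 4.3 (Local minimax constants).** *At every such $\theta_0$, with $C_h=\bar c\,|\partial_hr^\dagger|\,(4/\mathcal I)^\gamma$,*
$$C_h\,z_\delta^{2\gamma}\le\underline\lim\,N^\gamma Q_N(\delta)\le\overline\lim\,N^\gamma Q_N(\delta)\le C_h\,\bar z_\delta^{\,2\gamma}.$$
*If $\theta_0$ is interior to $\mathcal S$, then with $C_A=2\bar c\,|\partial_Ar^\dagger|\sqrt{e^A-1}>0$,*
$$C_A\,z_\delta\le\underline\lim\,\sqrt N\,Q_N(\delta)\le\overline\lim\,\sqrt N\,Q_N(\delta)\le C_A\,z_{\delta/2}.$$

In both displays, the ratio of the upper to the lower constant tends to one as $\delta\to0$. For $\beta=2$ and $\delta=0.05$, we have $z_\delta\approx1.645$ and $\bar z_\delta\approx1.700$, so the first ratio is below $1.03$.

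**Corollary 4.4 (The two rates).** *Let $\mathbb B\subset\mathcal D\cap\{h<M\}$ be a closed ball of positive radius. Over the members of $\mathcal G_\beta$ with $\theta\in\mathbb B$, the minimax expected excess worst-case regret has order $N^{-1/2}$ if $\mathbb B\subset\mathcal S$, and order $N^{-\gamma}$ otherwise. In the latter case, it does not tend to zero if the bound on $[h_G]_\beta$ is dropped.*

Smoothness is thus unnecessary for consistency at a fixed distribution. For uniform consistency on a ball, it can be dropped exactly when the ball lies in the slack set.

### 4.3 Regret under the true distribution

Let $\mathcal E_N=\inf_{\hat r}\sup_{G\in\mathcal G_\beta(\varepsilon)}\{\mathbb E_G\,\ell_G(\hat r)-\Delta\}$.

**Theorem 4.5 (Exact constant for actual regret).** *If $\theta_0$ is ordered and $\partial_hr^\dagger\ne0$, then both $\underline\lim$ and $\overline\lim$ of $N^{\beta/(\beta+1)}\mathcal E_N$ equal*
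$$(1-\gamma)\,\bar c\,|\partial_hr^\dagger|\left(\frac{2\gamma\,\Psi''(r^\dagger)\,|\partial_hr^\dagger|}{\bar c\,\mathcal I}\right)^{\beta/(\beta+1)}.$$

Such pairs exist for every $n$ and $M$. By Case 2 of Lemma A.1, there is an open set with $h$ close to $1$ on which $\Lambda_b(h,r^\dagger)>0$. It is ordered and disjoint from $\mathcal S$, so Theorem 3.2(3) applies. The uniform rate in Corollary 4.2(2) is therefore optimal for every $\beta\le2$.

## 5 Conclusion

The exponent $2/5$ describes one criterion on one part of the parameter space. On the slack set, the censored count gives a parametric rate. Under the true distribution, two derivatives give excess regret $N^{-2/3}$, the rate of learning an MHR price from uncensored values.

Three questions remain open. For worst-case regret, we do not obtain the exact constant in expectation or at a fixed confidence level. At pairs that are not ordered, randomization may lower the benchmark below $\Delta$, and we do not solve that game. Finally, our rate-optimal bandwidths use the value of $\beta$.

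## Appendix A. Proofs for the Population Problem

Write $\bar r=1-r$, $P(z)=\int_0^zw=(1-e^{-z})^n$ and $\nu(z)=w'(z)/w(z)=(n-1)/(e^z-1)-1$. The functions $\nu$, $z\nu(z)$ and $w/P=n/(e^z-1)$ are decreasing. The function $\kappa$ is strictly log-concave on $(0,1)$. Its mode $z_*$ exceeds $1/3$, because $\nu(1/3)>3/2$.

### A.1 The one-parameter reduction

**Proof of Theorem 3.1.** The bodies in Section 3.1 are feasible, so each stated maximum is a lower bound. We prove the reverse inequalities first.

*Step 1: posting too low.* Let $s_F>r$ and $a=H(s_F)/s_F$. By (2.1), $as_F\le1$ and $s_F\le s':=d/(h-a)\le1$. Since $H(x)\le ax$ on $[0,s_F]$, (F3) gives $\ell_F(r)\le\int_r^{s_F}\kappa(ax)\,dx$.

If $s'\le u$, the integrand is nonnegative up to $s'$, so $\ell_F(r)\le\Gamma(s',r)$. Otherwise $u=(1+d)/h$ and $a>a_u=1/u$. Then $\ell_F(r)\le a^{-1}\int_{ar}^1\kappa\le\Gamma(u,r)$. In both cases the dominating value of $s$ does not depend on $r$.

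*Step 2: posting too high.* Let $s_F<r$ and $b=(A-H(r))/\bar r\in[A,h]$. Below $r$, convexity gives $H'\le b$ and $x\le1-(A-H(x))/b$. Substituting $z=H(x)$ in (2.2),
$$\ell_F(r)=\int_{H(s_F)}^{H(r)}\Big(x-\frac1{H'(x)}\Big)w(z)\,dz\le\int_0^{H(r)}\Big(1-\frac{A+1-z}b\Big)_+w(z)\,dz=\Lambda(b,r).\tag{A.1}$$

*Step 3: uniqueness of $b$.* The function $\Lambda$ is positive exactly when $y=A-b\bar r>0$ and $T=br-1>0$. There it is $C^2$ in $(b,r,A)$, and
$$\Lambda_b=\frac1{b^2}\Big\{\int_{y-T}^y(A+1-z)w(z)\,dz-b\bar rTw(y)\Big\}=\frac{w(y)}b\int_0^T(f(t)-\bar r)\,dt,\tag{A.2}$$
where $f(t)=(\bar r+(1+t)/b)\,w(y-t)/w(y)$.

The function $f$ is log-concave and $f(0)>\bar r$. If $f(T)\ge\bar r$, the last integral would be positive. So $f(T)<\bar r$ at a critical point. Also, $w(y-t)/w(y)$ is nonincreasing in $b$, by log-concavity of $w$. Differentiating (A.2) at a critical point now gives
$$\Lambda_{bb}\le-b^{-3}\int_{y-T}^yw<0.\tag{A.3}$$
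Every critical point is thus a nondegenerate maximum, which proves uniqueness. For later use, when $b>A+1$, (A.1) and (A.2) imply
$$b\Lambda\ge(b-A-1)P(y),\qquad \Lambda_b\ge0\ \Longrightarrow\ b\bar rTw(y)\le(A+1)P(y).\tag{A.4}$$

*Step 4: uniqueness of $s$.* Where $\Gamma>0$, put $z=hs-d\le1$, $y=a_sr\in(0,z)$, $I=-\int_y^zt\kappa'(t)\,dt$ and $I_2=\int_y^zt^2\kappa''(t)\,dt$. Differentiation and integration by parts give
$$\Gamma_s=\kappa(z)-\frac{dI}{z^2},\qquad s\Gamma_{ss}=z\kappa'(z)+\frac{2d}{z^2}\big(z^2\kappa'(z)+I\big)+\frac{d^2}{z^3}I_2,$$
$$I_2=z^2\kappa'(z)-y^2\kappa'(y)+2I.$$
If $z=1$, then $I=y\kappa(y)+\int_y^1\kappa>0$ and $\Gamma_s<0$. If $z\le z_*$, then $\Gamma_s>0$. So a critical point has $z_*<z<1$ and $dI=z^2\kappa(z)$. We claim that at such a point
$$I\le z^2|\kappa'(z)|,\qquad s\Gamma_{ss}\le z\kappa'(z)<0.\tag{A.5}$$

Suppose first that $\kappa$ is concave on $[z_*,z]$. Then $-\kappa'\le|\kappa'(z)|$ on $(0,z]$, so $2I\le z^2|\kappa'(z)|$. Moreover $I_2\le0$, by concavity if $y\ge z_*$ and by the identity for $I_2$ if $y<z_*$. This gives (A.5).

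The concavity holds for $n\ge3$. Indeed, $\kappa''/w=(1-t)\nu'+\nu((1-t)\nu-2)$, and on $[z_*,1]$ we have $\nu>0$ and $(1-t)\nu\le1$. For $n=2$, we have $\kappa''=2e^{-2t}\{e^t(3-t)-8+4t\}$. The expression in braces increases and is negative at $3/4$, so concavity holds when $z\le3/4$.

It remains to treat $n=2$ and $z>3/4$. On $[3/4,1]$, we have $\kappa\le1/8$, $\kappa''\le0.65$ and $0.46\le-\kappa'\le0.56$. The lower bound on $-\kappa'$ holds because this function rises and then falls, with endpoint values above $0.51$ and $0.46$. The upper bound follows from $-\kappa'=w(1-(1-t)\nu)$, $w\le1/2$ and $\nu\ge-0.42$.

Consequently $t^2\kappa'(t)$ decreases on $[z_*,1]$, which gives $I_2\le2I$. Also $I\le0.28z^2$. The last two terms of $s\Gamma_{ss}$ therefore sum to at most $d(-0.92+0.56)+2d\kappa(z)/z\le d(-0.36+1/3)<0$. This proves (A.5), and uniqueness follows.

The first inequality in (A.5) gives $\kappa(z)\le d|\kappa'(z)|$. Since $\kappa+|\kappa'|$ is bounded away from zero on $[z_*,1]$, there is $c_n>0$ such that, at every critical point,
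$$\Gamma_{ss}\le-c_n/(1+d).\tag{A.6}$$

*Step 5: regularity.* Unique maximizers vary continuously. Locally, each is either a nondegenerate critical point or a fixed endpoint among $b=A$, $b=h$ and $s=1$. By the envelope theorem, $L$ and $U$ are $C^1$ in $(r,\theta)$ where they are positive. For $L$, write $b=A+\xi d$ with $\xi\in[0,1]$ to fix the constraint set.

Each gradient is locally a continuous selection from the gradients of two $C^2$ functions, so it is locally Lipschitz. At $r^\dagger$, we have $L_r=c_+=(b^*r^\dagger-1)w(A-b^*(1-r^\dagger))>0$ and $-U_r=c_-=\kappa(a_{s^*}r^\dagger)>0$. The implicit function theorem gives
$$\nabla r^\dagger=\frac{\nabla_\theta(U-L)}{c_++c_-},\tag{A.7}$$
which is locally Lipschitz. ∎

### A.2 Sensitivity and randomization

**Proof of Theorem 3.2.** Write $r=r^\dagger$ and $s=s^*$. The envelope theorem gives $L_h=\Lambda_b(h,r)_+$ and $U_h=s(1-s)I/z^2$. If $s<1$, then $I/z^2=\kappa(z)/d>0$. Now (A.7) gives (3.1). Also, $\theta\in\mathcal S$ exactly when $L_h=U_h=0$.

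*Part 1.* On $\mathcal S$ we have $A<1<b^*$ and $U=\int_r^1\kappa(Ax)\,dx$. The argument of $w$ in $\Lambda$ is at most $Ar$, so $L_A\ge\nu(Ar)\Delta$. Since $x\nu(Ax)$ decreases,
$$U_A=\int_r^1x\Big(\nu(Ax)-\frac1{1-Ax}\Big)\kappa(Ax)\,dx<r(\nu(Ar)-1)\Delta.$$
Hence $L_A-U_A>(\bar r\nu(Ar)+r)\Delta$. This is positive if $\nu(Ar)\ge0$. Otherwise $r>\log2>1/2$, and it is positive because $\nu>-1$.

*Part 2.* Here $z\le A<z_*$, so $s=1$. Suppose $\Lambda_b(h,r)>0$. Then $b^*=h$ and $T=d-1+y\ge2$, so (A.4) gives $h\bar r\,w(y)/P(y)\le2/3$. Because $(\log P)'=w/P$ decreases and $A-y=h\bar r$,
$$hU\le h\bar r\,w(A)\le\tfrac23P(A)\le\tfrac23e^{2/3}P(y)<2P(y)\le hL.$$
This contradicts $L=U$.

*Part 3.* Suppose $\partial_hr^\dagger$ vanishes on an open set disjoint from $\mathcal S$. There $L_h=U_h>0$, so $b^*=h$ and $s<1$. For some fixed $A$ and $r$, we then have $U(r;A,h)=\Lambda(h,r)$ for $h$ in an interval $[h_1,h_2]$ that avoids $A+1$.

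For every $h\ge h_1$, the maximizer in $U(r;A,h)$ remains interior. If $A\ge1$, this holds because $\Gamma_s<0$ at $z=1$. If $A<1$, the integral $I$ at $s=1$ does not depend on $h$, so $\Gamma_s(1,r)$ stays negative as $d$ grows. By (A.5) and the analytic implicit function theorem, $U$ is analytic in $h$ on $(h_1,\infty)$. It is also bounded.

On $[h_1,h_2]$, the function $\Lambda(h,r)$ equals
$$\int_{z_0}^{A-h\bar r}\Big(1-\frac{A+1-z}h\Big)\,n(1-e^{-z})^{n-1}e^{-z}\,dz,$$
with either $z_0=0$ or $z_0=A+1-h$. Both expressions are analytic for $h>0$. For large $h$, the range of integration is negative, and the integrand has one sign and becomes exponentially large. Both expressions are thus unbounded, which contradicts the identity theorem. ∎

**Proof of Proposition 3.3.** Write $b=b^*$ and $x_0=\max\{1/b,1-A/b\}$. The two bodies have optimal reserves $x_0<r^\dagger$ and $s^*>r^\dagger$. So $\Psi$ is nonincreasing below $x_0$ and nondecreasing above $s^*$.

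For $x\in(x_0,s^*)$, put $y=A-b(1-x)$ and $t=a_{s^*}x$. Since $\theta$ is ordered, $0<y\le t<1$. We compute
$$x\frac{d}{dx}\log\frac{\ell_+'(x)}{-\ell_-'(x)}=\frac{bx}{bx-1}+\frac t{1-t}+\big[y\nu(y)-t\nu(t)\big]+(b-A)\nu(y).\tag{A.8}$$
The bracket is nonnegative, so (A.8) is positive when $\nu(y)\ge0$.

Otherwise $n=2$ and $\log2<y\le\min\{t,A\}$. The first two terms then exceed $1/(1-t)>3.2$, while $\nu(y)\ge-0.42$. It suffices to show $b-A\le7$.

Suppose not, and put $y_0=A-b(1-r^\dagger)$. The two bodies meet at $s^*$, at a height at most $1$, so $b(s^*-r^\dagger)\le1$. As $\kappa\le1/2$, this gives $b\Delta\le1/2$. The first part of (A.4) then yields $P(y_0)\le1/12$. Thus $y_0<0.35$ and $P(y_0)/w(y_0)<0.21$. Since $b>A$ is a maximizer, $\Lambda_b\ge0$, and the second part yields $6(A-0.35)\le0.21(A+1)$. So $A<0.4$, a contradiction.

Thus (A.8) is positive. Since $\Psi'(r^\dagger)=0$, the function $\Psi$ strictly decreases on $(x_0,r^\dagger)$ and strictly increases on $(r^\dagger,s^*)$, and $\Psi''(r^\dagger)>0$. Finally, $\max\{\mathbb E\ell_+,\mathbb E\ell_-\}\ge\mathbb E\Psi\ge\Delta$ for any random reserve. ∎

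### A.3 Second-order stability

Implied constants in this subsection depend only on $n$ and $M$. Let $\theta\in\mathcal D$ with $h\le M+1$, and put $m=\min\{A,k\}$ and $\omega=A^{n-1}$. Note that $\omega k\lesssim m$.

By (2.1) and (2.2), $|R_F'|\le n\omega d$ on $[1/h,u]$. Since $L(1/h)=U(u)=0$, the interval
$$\mathcal J=\{x:|x-r^\dagger|\le\Delta/(2n\omega d)\}$$
lies in $(1/h,u)$. On it, $\Delta/2\le L,U\le3\Delta/2$.

**Lemma A.1 (Uniform estimates).** *The following hold.*

- *(i) $\Delta\gtrsim\omega km$.*
- *(ii) $c_++c_-\gtrsim\omega d$.*
- *(iii) $|\nabla_\theta L|+|\nabla_\theta U|\lesssim\omega k$ at $r^\dagger$.*
- *(iv) The local Lipschitz constants of the full gradients of $L$ and $U$ at $(x,\theta)$, $x\in\mathcal J$, are $O(1)$.*

*Moreover, $s^*=1$ if $A\le1/3$, and $\Lambda_b(h,r^\dagger)>0$ if $A\ge1/3$ and $k\le k_0(n,M)$.*

**Proof.** Write $r=r^\dagger$. For any fixed $k_0>0$, the set $\{A\ge1/3,\ k\ge k_0\}$ is compact, so the claims there follow from Step 5 above. Two cases remain.

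*Case 1: $A\le1/3$.* Here $d\asymp1$, $k=h-1$ and the maximizing $s$ is $1$. So $U(x)=\int_x^1\kappa(At)\,dt\asymp\omega(1-x)$. This gives (ii), and (iv) for $U$.

We have $L(1)\le\Delta+n\omega d\,\bar r\lesssim\Delta$. Restricting the integral $\Lambda(h,1)$ to $[1-m/(2h),1]$ gives $L(1)\gtrsim\omega km$. This proves (i).

Next, $\omega\bar r\lesssim\Delta\le kP(A)$, so $\bar r\lesssim kA$. Thus $|U_A|\lesssim\bar r\omega/A\lesssim\omega k$, and $U_h=0$. As $w$ increases on $[0,A]$, we also have $0\le L_A\le kw(A)$, and $0\le L_h\le2kw(A)$ by (A.2). This proves (iii).

The second derivatives of $\Lambda$ are bounded, which gives (iv) when the maximizing $b$ is $h$. At a critical point, the Hessian of the value function has the extra term $-\nabla\Lambda_b\nabla\Lambda_b^{\top}/\Lambda_{bb}$, with $\nabla$ taken in $(x,A)$. Since $1-x<A$, (A.2) gives $|\nabla\Lambda_b|\lesssim\omega$. By (A.3) and $\omega^2\le A^n$, it suffices to show $\int_{y-T}^yw\gtrsim A^n$.

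If $y\le A/2$, then $1-x\gtrsim A$, and the integral is at least $L(x)\ge U(x)/3\gtrsim A^n$. If $y>A/2$, then $w(y-T)/w(y)=f(T)<1-x<1/3$. This forces $T\gtrsim A$, and the bound follows again.

*Case 2: $A\ge1/3$ and $k\le k_0$.* Take $k_0\le1/12$. For $x\in[1/h,u]$, we have $hx-d\ge\min\{1,A\}-k\ge1/4$. All relevant arguments of $w$ therefore lie in a fixed compact subset of $(0,\infty)$.

In (A.2), $T\le k$, so $w(y-t)/w(y)\ge1-O(k)$. For small $k_0$, the integrand of the last integral is then positive. Hence $\Lambda_b>0$ and $L(x)=\Lambda(h,x)$.

Put $T=hr-1$. Then $\Delta=L(r)\gtrsim T^2$ and $\Delta\ge\Gamma(u,r)\gtrsim(u-r)^2$. Since $T+h(u-r)=k$, (i) follows. Also $c_+\gtrsim T$, and $c_-\gtrsim1-a_{s^*}r\ge d/h-T$. Together these give (ii).

The $\theta$-derivatives of $\Lambda(h,r)$ and $\Gamma(s^*,r)$ are integrals of bounded functions over intervals of length at most $k$. This gives (iii). Both functions have bounded second derivatives, so (A.6) gives (iv). ∎

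**Proof of Lemma 3.4.** By (A.7) and Lemma A.1,
$$|\nabla r^\dagger|\lesssim k/d\le1,\qquad \text{and $\nabla r^\dagger$ has local Lipschitz constant }O(1/(\omega d)).\tag{A.9}$$
On $\mathcal D$, we have $r^\dagger\in(1/h,u)$, and $1-r^\dagger<A$ because $L(r^\dagger)>0$. So the extension of $r^\dagger$ to $\mathcal P$ is continuous. It is therefore Lipschitz on $\mathcal P\cap\{h\le M+1\}$.

Write $r=r^\dagger(\theta)$, $r'=\rho(\theta')$ and $\eta=|\theta'-\theta|$. Set $v_F=0$ if $k=0$ or $s_F\in\mathcal J$. Otherwise set $v_F=c_+\nabla r^\dagger$ if $s_F<r$, and $v_F=-c_-\nabla r^\dagger$ if $s_F>r$. Then $|v_F|\lesssim\omega k\lesssim m$, and so $|v_F|^2\lesssim\omega km\lesssim\Delta$.

*Small errors.* Let $k>0$ and $\eta\le\epsilon_0m$, for a small constant $\epsilon_0$. Along the segment from $\theta$ to $\theta'$, the quantities $A,d,k$ change by at most a factor of two. Thus $|r'-r|\lesssim\epsilon_0mk/d$, and (i) puts $r'$ in $\mathcal J$.

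If $s_F\in\mathcal J$, then $\ell_F(r')\le n\omega d\,|\mathcal J|=\Delta$. If $s_F$ lies to the left of $\mathcal J$, then (iv) and (A.9) give
$$\ell_F(r')\le L(r')\le\Delta+c_+(r'-r)+O(\eta^2)=\Delta+v_F\cdot(\theta'-\theta)+O(\eta^2).$$
The last step uses $c_+\le n\omega d$. If $s_F$ lies to the right, use $U$ instead.

*Large errors.* Let $\eta\ge\epsilon_0m$. Now $|v_F|\eta\lesssim\eta^2$, so it suffices to prove $W_G(r')\le\Delta+O(\eta^2)$. For $\eta>1$ this follows from (F3).

For $\eta\le1$, projection does not increase the distance to $\theta$, so $|r'-r|\lesssim\eta$. Between $r$ and $r'$, we have $|R_F'|\lesssim\omega(d+\eta)$. This suffices if $d\le4\eta$. It also suffices if $A\le k$, since then $\omega\lesssim A=m\lesssim\eta$.

In the remaining case, $k=m\lesssim\eta$ and $d>4\eta$. Along the segment from $\theta$ to the projection of $\theta'$, (A.9) bounds the gradient by $O(\eta/d)$. So $|r'-r|\lesssim\eta^2/d$, and the claim follows. ∎

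## Appendix B. Proofs for the Learning Problem

### B.1 Uniform guarantees

**Lemma B.1 (Tail rule; compare [5, 6]).** *If $1/M\le h\le M$, the tail rule $\hat x$ satisfies $\mathbb E[\max_{x\ge1}R_G(x)-R_G(\hat x)]\le C(n,M)N^{-2/3}$.*

**Proof.** Let $\pi(x)=x(1-G(x))$, let $x^*\in[1,M]$ maximize it on $[1,\infty)$, and put $E(x)=\pi(x^*)-\pi(x)$. Since $R_G'=nG^{n-1}\pi'$ and $\pi$ is unimodal, the loss at $x$ is at most $nE(x)$.

The function $\log\pi$ is strongly concave on $[1,M]$, and $\pi(x^*)\ge e^{-M}$. Hence $E(x)\gtrsim(x-x^*)^2$. For $t\le M$, the set $\{x\in[1,M]:E(x)\le2t\}$ is thus an interval of length $O(\sqrt t)$. Its probability is also $O(\sqrt t)$, because the density is at most $|\pi'|+1$.

Let $Z(x)=xY(x)/N-\pi(x)$. Apply the Dvoretzky–Kiefer–Wolfowitz inequality conditionally on the number of values in this interval. It gives $\mathbb E\sup|Z(x)-Z(x^*)|^2\lesssim\sqrt t/N$ over the interval. Therefore $\mathbb P(t<E(\hat x)\le2t)\lesssim t^{-3/2}/N$. Summing $2t$ times this bound over dyadic $t\ge N^{-2/3}$ proves the lemma. ∎

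**Proof of Theorem 4.1.** Put $\eta=|\hat\theta-\theta|$. For $h\ge1$, the plug-in bounds follow from Lemma 3.4. For the first, take the supremum over $F$ before the expectation. For the second, take the expectation with $F$ fixed.

If $h\ge1\ge\hat h$, the selector's regret is $\ell_F(1)$ plus the tail loss of Lemma B.1. By (2.2), $\ell_F(1)\le(h-1)^2/2\le\eta^2/2$. This proves the selector bounds for $h\ge1$.

If $h<1$, then $\Delta=0$ and an optimum lies in the tail. On $\{\hat h\le1\}$, the regret is the tail loss. On $\{\hat h>1\}$, the best tail reserve gains at most $(1-h)^2/(2h)\le M\eta^2/2$ over the reserve $1$. Every body is also feasible for the pair $(A,1)$, which has $\Delta=0$ and lies within $\eta$ of $\hat\theta$. Lemma 3.4 at that pair gives $R_F(1)-R_F(\rho(\hat\theta))\le C\eta^2$. ∎

**Lemma B.2 (Kernel).** *For each $\epsilon>0$ there are $D\in(0,1)$ and a bounded kernel $K$ on an interval $[0,T]$ such that*
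$$\int K=1,\qquad \Big|\int Kf-f(0)\Big|\le D[f]_\beta\ \text{ for all }f,\qquad \int K^2\le(1+\epsilon)\frac{(1-D)^2}{J_\beta}.$$

**Proof.** On a compact interval, functions with bounded $L^2$ norm and bounded seminorm form a relatively compact subset of $C^j$. So some $\varphi$ minimizes $\int_0^Tf^2$ subject to $f(0)=1$ and $[f]_\beta\le1$. Call the minimum $J(T)\in(0,J_\beta]$.

If $f(0)=0$ and $[f]_\beta\le1$, then $1\pm f$ is feasible. Optimality gives $\int\varphi\,(1\pm f)\ge J(T)$. Take $K=\varphi/\int\varphi$ and $D=1-J(T)/\int\varphi$. The first two claims follow, and $\int K^2=(1-D)^2/J(T)$. Also $D>0$, because no $L^2$ kernel reproduces $f(0)$ for all smooth $f$.

It remains to show $J(T)\to J_\beta$. On some unit subinterval of $[1,T]$, the integral of $\varphi^2$ is $O(1/T)$. By the same compactness, $\varphi$ and its first $j$ derivatives are $o(1)$ there. Multiply $\varphi$ by a fixed smooth cutoff that falls from $1$ to $0$ across this interval. By the Leibniz rule, the product has seminorm at most $1+o(1)$. A dilation by $1+o(1)$ makes it feasible for $J_\beta$. ∎

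**Properties of the estimators.** A Taylor expansion of the logarithm shows that $\hat A$ has bias and mean squared error $O(1/N)$. It also gives $\sqrt N(\hat A-A)\Rightarrow\mathcal N(0,e^A-1)$.

Write $K_\tau(x)=K((x-1)/\tau)/\tau$. As in [10], $\hat h$ equals $\int K_\tau h_G\mathbf 1\{Y>0\}$ plus a centered martingale with predictable variation $\int K_\tau^2h_G\mathbf 1\{Y>0\}/Y$. Let $\tau\to0$ and $N\tau\to\infty$. On the window, $Y/N$ is close to $e^{-A}$, and $Y\ge Ne^{-A}/2$ except with exponentially small probability. Hence, uniformly on $\mathcal G_\beta$,
$$\mathbb E\hat h=\int K_\tau h_G+O(e^{-cN}),\qquad \operatorname{Var}\hat h=(1+o(1))\frac{he^A\int K^2}{N\tau}.\tag{B.1}$$
The jumps are $O_P(1/(N\tau))$, which is small relative to the standard deviation. The martingale central limit theorem thus gives asymptotic normality along every sequence in $\mathcal G_\beta$. The mean formula and the bound $\operatorname{Var}\hat h=O(1/(N\tau))$ need only $h_G$ bounded on the window.

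**Proof of Corollary 4.2.** By (B.1), $\mathsf b=O(\tau^\beta+1/N)$ and $\mathsf s^2=O(\tau^{2\beta}+1/(N\tau))$. Theorem 4.1 gives parts 1 and 2.

For the box kernel, the bias of $\hat h$ is at most $h_G(1+\tau)-h+O(e^{-cN})$, which tends to zero by right continuity. If $\theta$ is interior to $\mathcal S$, Chebyshev's inequality puts $\hat\theta$ in a small ball inside $\mathcal S$, except with probability $O(1/(N\tau))$. On that ball, $\rho$ is a Lipschitz function of $\hat A$ alone. Regret is bounded, so part 3 follows. ∎

### B.2 Local minimax constants

From now on, constants refer to $\theta_0=(A,h)$. We abbreviate $r_h=|\partial_hr^\dagger(\theta_0)|$.

**Lemma B.3 (Hardest pair and matching estimator).** *Let $t=cN^{-a}$ with $c>0$ and $0<a<\beta$, and fix $\epsilon>0$.*

*(a) For large $N$, there are two tails in $\mathcal G_\beta$ with boundary pairs $(A,h\pm t/2)$. The likelihood ratio of one record, in either order, is $1+\zeta$, where $\|\zeta\|_\infty\to0$ and $\mathbb E\zeta^2\sim\mathcal I't^{2+1/\beta}$ for some $\mathcal I'\le(1+\epsilon)\mathcal I$.*

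*(b) For small $\varepsilon$, there is an estimator $\hat h$, equal to (4.1) plus a constant, such that uniformly on $\mathcal G_\beta(\varepsilon)$,*
$$|\mathbb E\hat h-h_G(1)|\le\frac{(1-2\gamma)t}2+o(t),\qquad \operatorname{Var}\hat h\le(1+\epsilon)\frac{4\gamma^2}{N\mathcal I\,t^{1/\beta}}.$$

**Proof.** (a) Let $f$ be nearly optimal for $J_\beta$, and put $\tau=(t/B_*)^{1/\beta}$. For $\beta\le1$, take $f=(1-x^\beta)_+$ and the hazards $h+t/2$ and $h+t/2-tf(x/\tau)$ at $1+x$.

For $\beta>1$, take $h+\varsigma x\pm\frac t2f(x/\tau)$ for $x\le\bar\tau$, continued as constants. Here $\varsigma>0$ is fixed with $h+\varsigma\bar\tau<M$. These hazards increase because $t/\tau\to0$. In both cases the seminorms are at most $B$.

No-bids have likelihood ratio one. At a bid $1+x$, the likelihood ratio is the ratio of the hazards times $e^{O(t\tau)}$. So $\zeta=\pm(1+o(1))\,tf(x/\tau)/h+O(t\tau)$, and $\mathbb E\zeta^2\sim e^{-A}t^2\tau\int f^2/h$.

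(b) Two hazards in the class differ by a function with seminorm at most $B_*$. For $\beta\le1$, this holds because both are nondecreasing. By Lemma B.2, the biases $\int K_\tau h_G-h_G(1)$ lie in one fixed interval of length $DB_*\tau^\beta$. Subtract its midpoint, and choose $\tau$ to make its length $(1-2\gamma)t$. The variance bound follows from (B.1), Lemma B.2 and the inequality $D^{1/\beta}(1-D)^2\le(1-2\gamma)^{1/\beta}(2\gamma)^2$. ∎

**Proof of Theorem 4.3.** For $\theta$ near $\theta_0$ and small $X=x-r^\dagger(\theta)$, continuity of the gradients gives
$$W_G(x)-\Delta=(1+o(1))\max\{c_+X,-c_-X\}.$$
The function $W_G$ is also monotone on each side of $r^\dagger$. So the reserves with excess at most $\bar c\,y$ form, to first order, the interval $r^\dagger+[-(1-p)y,\,py]$, of length $y$. For $z>0$, put $t=(4z^2/(N\mathcal I))^\gamma$. Then $N^\gamma\bar c\,r_ht=C_hz^{2\gamma}$.

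*Upper bound.* Take $z>\bar z_\delta$ and the estimator of Lemma B.3(b). Post $\rho(\hat\theta)+(p-\frac12)r_ht$. Since $\hat A-A=o_P(t)$, the event $|\hat h-h_G(1)|\le t/2$ gives excess at most $\bar c\,r_ht$, up to an error that is $o(t)$ in the iterated limit.

The absolute bias is at most $(1-2\gamma)t/2+o(t)$, and the standard deviation is at most $\sqrt{1+\epsilon}\,\gamma t/z$. As $\epsilon\to0$, asymptotic normality bounds the failure probability by $\bar\Phi(z)+\bar\Phi((1+1/\beta)z)<\delta$.

*Lower bound.* Assume $r_h>0$, take $z<z_\delta$, and use the pair of Lemma B.3(a) with any feasible bodies. Their minimax reserves differ by $(1+o(1))r_ht$. For any fixed $\epsilon'>0$, the two sets of reserves with excess at most $(1-\epsilon')\bar c\,r_ht$ are therefore eventually disjoint.

A rule that reaches this level with probability $1-\delta$ under both distributions gives a test with total error at most $2\delta$. But the log likelihood ratio of the $N$ records converges to $\mathcal N(-\sigma^2/2,\sigma^2)$, with $\sigma^2\le4z^2(1+\epsilon)$. By the Neyman–Pearson lemma, the smallest total error tends to $2\bar\Phi(\sigma/2)$. This exceeds $2\delta$ for small $\epsilon$.

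*Slack set.* Put $t=2z\sqrt{(e^A-1)/N}$, and repeat both arguments with $|\partial_Ar^\dagger|$ in place of $r_h$. For the upper bound, use $r^\dagger(\hat A,h)$ with the same form of shift. The failure probability tends to $2\bar\Phi(z)$. For the lower bound, use the pairs $(A\pm t/2,h)$ with constant tail hazard $h$. Then $N\mathbb E\zeta^2\to4z^2$. ∎

**Proof of Corollary 4.4.** If $\mathbb B\subset\mathcal S$, then on $\mathbb B$ the reserve $r^\dagger$ is a Lipschitz function of $A$ alone. Evaluating it at $\hat A$, clipped to the range of $A$ in $\mathbb B$, gives $O(N^{-1/2})$ without any smoothness. Otherwise Corollary 4.2 gives $O(N^{-\gamma})$.

The lower bounds follow from Theorem 4.3 and Markov's inequality. In the first case, apply the theorem at the center of $\mathbb B$. In the second, apply it at an interior point with $r_h>0$, which exists by Theorem 3.2(3).

For the last claim, fix a small $t>0$ at that point. Compare the constant tail hazard $h+t$ with the hazard that equals $h$ on $[1,1+N^{-2})$ and $h+t$ afterwards. The two sample laws have total variation distance $O(1/N)$, while their minimax reserves are fixed and distinct. ∎

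### B.3 The exact constant for actual regret

**Proof of Theorem 4.5.** Write $\Psi''=\Psi''(r^\dagger)$ and
$$t=\Big(\frac{2\gamma\Psi''r_h}{\bar c\,\mathcal I N}\Big)^{\beta/(\beta+1)}.$$
We must show that $\mathcal E_N$ equals $(1-\gamma)\bar c\,r_ht$ to first order.

*Step 1: lower bound.* Take the two tails of Lemma B.3(a), labeled so that their minimax reserves satisfy $r_0<r_1$. Give the first its worst body against posting too high, and the second its worst body against posting too low. Call the resulting distributions $G_0$ and $G_1$. Their excess actual regrets are $f_i(x)=R_{G_i}(r_i)-R_{G_i}(x)$. Reserves above $1$ are dominated, so assume $x\le1$.

Put $r=r^\dagger(\theta_0)$ and $X=x-r$. The maximizers $b^*,s^*$ are locally Lipschitz, so the body parameters are within $O(t)$ of those at $\theta_0$. Using (2.2) near $r$ and (F3) away from $r$,
$$f_0(x)=\ell_+(x)-\Delta-c_+(r_0-r)+O(t|X|+t^2),$$
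$$f_1(x)=\ell_-(x)-\Delta+c_-(r_1-r)+O(t|X|+t^2).$$

Let $1+\xi$ be the likelihood ratio of the $N$ records under $G_1$ against $G_0$, and put $\chi=N\mathbb E_0\zeta^2=O(t)$. Since $\|\zeta\|_\infty\to0$, we have $\mathbb E_0(1+\xi)^i=1+\binom i2\chi+o(\chi)$ for $i\le4$. Hence $\mathbb E_0\xi^2\sim\chi$ and $\mathbb E_0\xi^4=o(t)$.

For any rule, with $X=\hat r-r$,
$$p\,\mathbb E_0f_0+(1-p)\,\mathbb E_1f_1\ge\bar c\,r_ht+\mathbb E_0\big[\Psi(\hat r)-\Delta+(1-p)\xi\,(\ell_-(\hat r)-\Delta)-Ct|X|\big]-o(t).$$
For $|X|$ below a small constant, the bracket is at least
$$(1-\epsilon)\tfrac12\Psi''X^2-\big((1+\epsilon)\bar c|\xi|+Ct\big)|X|\ \ge\ -\frac{((1+\epsilon)\bar c|\xi|+Ct)^2}{2(1-\epsilon)\Psi''}.$$
For larger $|X|$, Proposition 3.3 makes it at least $c'-C'|\xi|\ge-C''\xi^4$, with $c'>0$. Letting $\epsilon\to0$, the lower bound is
$$\bar c\,r_ht-\frac{\bar c^2N\mathcal I\,t^{2+1/\beta}}{2\Psi''}=(1-\gamma)\bar c\,r_ht.$$

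*Step 2: one comparison curve for each completion.* Let $[r_-,r_+]$ be a short interval around $r$, and let $\varepsilon$ be small. In this step, $A,h,\Delta,\Lambda,\Gamma$ refer to the pair of the completion $F$. Suppose $\ell_F\ge\Delta/2$ on the interval. We claim that $\ell_F\le\Gamma(s,\cdot)$ there for a single $s$, or $\ell_F\le\Lambda(b,\cdot)$ there for a single $b$.

If $s_F>r_+$, this is Step 1 of Appendix A.1. If $s_F<r_-$, put $b_x=(A-H(x))/(1-x)$, $b=b_{r_-}$ and $g=b-H'(r_-)\ge0$. For $x$ in the interval, convexity gives
$$0\le b_x-b\le g\,(x-r_-)/(1-x).$$
Below $r_-$, we have $1/H'\ge1/b_x+g/h^2$. Also $\int_{H(s_F)}^{H(r_-)}w\ge\ell_F(r_-)\ge\Delta/2$. So (A.1) improves to
$$\ell_F(x)\le\Lambda(b_x,x)-g\Delta/(2h^2).$$
Since $\Lambda$ is Lipschitz in $b$, the right side is at most $\Lambda(b,x)$ when the interval is short enough.

*Step 3: upper bound.* Let $\hat\theta$ use the estimator of Lemma B.3(b). Let $\tilde\theta$ be the estimator of Corollary 4.2(1), projected onto the $\varepsilon$-ball around $\theta_0$. Its mean squared error is $O(N^{-2\gamma})=o(t)$. For a constant $\mu=O(t)$, post
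$$\hat r=r^\dagger(\tilde\theta)+\nabla r^\dagger(\tilde\theta)\cdot(\hat\theta-\tilde\theta)+\mu,$$
clipped to $[0,1]$. Before clipping, $X=\hat r-r^\dagger(\theta)$ satisfies
$$X=\nabla r^\dagger(\theta)\cdot(\hat\theta-\theta)+\mu+O\big(|\tilde\theta-\theta|^2+|\tilde\theta-\theta|\,|\hat\theta-\theta|\big).$$

Asymptotic normality and (B.1) make $|\hat\theta-\theta|^2/t$ uniformly integrable. The remainder therefore has first absolute moment and second moment $o(t)$. Large values of $X$, and the clipping, also contribute $o(t)$. Up to errors that are $o(t)$ in the iterated limit,
$$|\mathbb EX-\mu|\le\mu_0:=\tfrac12(1-2\gamma)r_ht,\qquad \mathbb EX^2=v\le(1+\epsilon)\,2\gamma\bar c\,r_ht/\Psi'',$$
where $v$ is $r_h^2$ times the variance (B.1) at $\theta_0$.

Take a sequence $G_N$ that nearly attains the supremum for this rule. Along a subsequence on which $\ell_{G_N}(r^\dagger)$ stays a fixed amount below $\Delta$, the excess is eventually negative. We may thus assume $\ell_{G_N}(r^\dagger)-\Delta\to0$. Step 2 then applies. By uniqueness of the maximizers and compactness, the dominating $b$ or $s$ approaches $b^*$ or $s^*$.

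A Taylor expansion of the dominating curve bounds the excess, to first order, by the larger of
$$c_+(\mu_0+\mu)+\tfrac12\ell_+''(r^\dagger)\,v\qquad\text{and}\qquad c_-(\mu_0-\mu)+\tfrac12\ell_-''(r^\dagger)\,v.$$
Choose $\mu$ to make these equal. Their common value is their average with weights $p$ and $1-p$:
$$2\bar c\,\mu_0+\tfrac12\Psi''v\le\big(1-2\gamma+(1+\epsilon)\gamma\big)\,\bar c\,r_ht.$$
Letting $\epsilon\to0$ completes the proof. ∎
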